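# Minimax Rates of Learning a Mechanism up to Post-Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An audit of a black-box mechanism usually returns one number for one pair of databases. We ask instead for a synthetic mechanism on which every attack performs almost as it does on the true one. With $k$ databases, $S$ outputs and $n$ samples per database, this is estimation in Le Cam's distance. We determine its minimax rate for every fixed $k$ and all $S$ and $n$. The best estimator is as accurate as the plug-in estimator with $nA$ samples, where
$$A\;\asymp\;1+\ln^+\!\big(S\,\min\{1,S/n\}^{(k-2)/4}\big).$$
Thus sample size amplification holds at every $n$ for two databases, while for $k\ge3$ it ends at $n=S^{(k+2)/(k-2)}$. When $k$ grows and $n\le S^{1+2/k}$, the optimal factor is $1+(\ln S)/k$ up to universal constants. This is also the optimal factor for evaluating a single attack, for all $k$, $S$ and $n$. Differential privacy is easier: the entire privacy profiles of all pairs among $e^{\sqrt S}$ databases can be estimated together with the full factor $\ln S$.

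## 1 Introduction

Black-box auditing tries to find out how much a mechanism leaks by running it. Liu and Oh [LO19] settled a basic instance. For one pair of databases and one value of $\varepsilon$, they showed that the parameter $\delta$ of differential privacy (DP) can be estimated with mean squared error of order $e^\varepsilon S/(n\ln n)$ when $\ln n\lesssim\ln S$, and that this is optimal. The plug-in estimator needs $n\ln n$ samples to do as well. They raised other notions of privacy and ROC curves as directions for further work.

One value of $\delta$ does not describe a mechanism. Mechanisms that agree on it can behave very differently under other attacks [KKB+24]. Moreover, attacks such as reconstruction involve many databases at once. The object that governs all attacks is the mechanism itself, up to post-processing. We find the cost of learning this object, and two limits on the logarithmic gain.

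**Problem formulation.** A mechanism on $k$ databases is a tuple $\mathbf P=(P_1,\dots,P_k)$ of distributions on $[S]$. Write $p_{ij}=P_j(i)$ and $p_i=(p_{i1},\dots,p_{ik})$. We observe $n$ independent samples from each $P_j$. The privacy profile of a pair is
$$d_\varepsilon(P_j\|P_l)=\sum_i[p_{ij}-e^\varepsilon p_{il}]^+,\qquad \varepsilon\ge0 .$$

An *attack* consists of a prior $w$ on $[k]$ and a nonempty compact set $B\subset[0,1]^k$ of actions. Action $v$ earns $v_j$ if the database is $j$. An adversary who sees one output and acts optimally earns, on average,
$$V_\phi(\mathbf P)=\sum_i\phi(p_i),\qquad\text{where}\quad \phi(x)=\max_{v\in B}\sum_jw_jv_jx_j .$$
This is the posterior $g$-vulnerability of [ACPS12], or one minus a Bayes risk. We identify the attack with $\phi$ and write $\Phi_k$ for the set of attacks. We use the notation $V_\phi$ for other functions $\phi$ as well.

The *Le Cam distance* $\Delta(\mathbf P,\mathbf Q)$ is the least $\alpha$ for which there are Markov kernels $K,K'$ with $\mathrm{TV}(KP_j,Q_j)\le\alpha$ and $\mathrm{TV}(K'Q_j,P_j)\le\alpha$ for all $j$. The two mechanisms may have different finite alphabets. The randomization criterion [LC64, Tor91] states that
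$$\Delta(\mathbf P,\mathbf Q)=\sup_{\phi\in\Phi_k}|V_\phi(\mathbf P)-V_\phi(\mathbf Q)|. \tag{1}$$
An estimate within distance $\alpha$ therefore evaluates every attack within $\alpha$, including attacks chosen after the audit. By the definition, it is within $T\alpha$ of the truth under $T$ independent runs. It also gives $d_\varepsilon$ between any two mixtures of databases within $(1+e^\varepsilon)\alpha$, which covers approximate Pufferfish privacy [KM14].

We study the minimax risks for all attacks and for one attack:
$$R=\inf_{\hat{\mathbf P}}\sup_{\mathbf P}\mathbb E\,\Delta(\hat{\mathbf P},\mathbf P),\qquad R_1=\sup_{\phi\in\Phi_k}\inf_{\hat V}\sup_{\mathbf P}\mathbb E\,|\hat V-V_\phi(\mathbf P)| .$$
Estimators may be randomized. By (1), $R_1\le R$. All rates are stated through
$$\rho(A)=\min\Big\{1,\sqrt{\frac{S}{nA}}\Big\},$$
the error of the plug-in estimator with $nA$ samples. We call $A$ the *amplification factor*. Throughout,
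$$L=\ln^+\!\big(S\,\min\{1,S/n\}^{(k-2)/4}\big). \tag{2}$$

**Contributions.** We prove matching upper and lower bounds in each of the following cases. Constants are universal except in the third row, where they may depend on $k$.

| Task | Range | Optimal factor $A$ |
|---|---|---|
| All profiles of all pairs | $\ln k\le\sqrt S$, all $n$ | $\ln S$ |
| One attack | all $k,S,n$ | $1+(\ln S)/k$ |
| Le Cam distance | fixed $k$, all $S,n$ | $1+L$ |
| Le Cam distance | $\ln k\le S$, $n\le S^{1+2/k}$ | $1+(\ln S)/k$ |
| Le Cam distance | $3\le k\le e^S$, $n\ge S^{(k+2)/(k-2)}$ | $1$ |

The exponent in (2) has a geometric source. An attack is a convex function on a simplex of dimension $k-1$, and such functions have entropy $\tau^{-(k-1)/2}$ at accuracy $\tau$. We show that modulo functions with a small Lipschitz constant, which the plug-in estimator already handles, the entropy drops to $\tau^{-(k-2)/2}$. Amplification is possible when this entropy is much smaller than $S$. A construction with that many independent kinks shows that it is impossible otherwise. The factor $1/k$ has a different source, and its lower bound uses linear codes.

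**Related work.** The logarithmic gain for symmetric properties is due to Valiant and Valiant [VV17], who also treated distances between two distributions. Polynomial approximation later gave minimax rates for entropy [WY16], total variation [JHW18], $d_\varepsilon$ [LO19], and Lipschitz properties of one distribution [HO19].

The closest results on simultaneous estimation concern one distribution. Han, Jiao and Weissman [HJW18] learn it up to relabeling, and find that the gain ends near $S=n^{1/3}$. Han [Han21] proves a similar limit for plug-in estimation of Lipschitz properties. Like his argument, one of our lower bounds lets the test function depend on the hidden parameter. That threshold does not transfer to our problem, since attacks are convex and homogeneous.

For several distributions, [CSS19] studies profile maximum likelihood. Raghunathan, Valiant and Zou [RVZ17] show that the gain in predicting the number of unseen symbols does not depend on the number of populations. Theorem 2 shows that Bayes risks behave differently.

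In auditing, [ADD+25, KM25, SWM26, Kos26] estimate or bound whole trade-off curves, and [CCP19, RCPP20] estimate vulnerabilities. These methods do not aim at the logarithmic gain. To our knowledge, the minimax rate in Le Cam distance was not known for any $k\ge2$ over the full range of $S$ and $n$.

We use several classical tools: deconvolution kernels [SC90], band-limited approximation of nonsmooth functionals [LNS99], Gaussian symmetrization [Pis86], and the entropy of convex functions [Bro76]. Lemma 1 is in the spirit of Zajíček's theorem [Zaj79] that the kinks of a convex function lie on graphs of differences of convex functions.

**Notations.** We assume $k,S\ge2$ and $n\ge1$. The set of distributions on $[S]$ is $\mathcal M_S$. We write $[x]^+=\max\{x,0\}$ and $\ln^+x=[\ln x]^+$. The constants in $\lesssim,\gtrsim,\asymp$ are universal. So is $C$, whose value may change from line to line. For a random variable, $\|\cdot\|_r$ is the $L^r$ norm. We identify $\mathbb C$ with $\mathbb R^2$.

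## 2 Estimating all privacy guarantees from samples

### 2.1 Performance of the plug-in estimator

Let $\tilde P_j$ be the empirical distribution of the samples from $P_j$. Cauchy–Schwarz and the bounded differences inequality give
$$\mathbb E\|\tilde P_j-P_j\|_1\le\sqrt{\frac Sn},\qquad \mathbb E\max_j\|\tilde P_j-P_j\|_1\lesssim\sqrt{\frac{S+\ln k}{n}}. \tag{3}$$
Hence $R_1\lesssim\rho(1)$, and $R\lesssim\rho(1)$ if $\ln k\le S$. The plug-in estimator does no better than this even for total variation [JHW18].

### 2.2 Reducing the bias by deconvolution

One formula serves for all our upper bounds. It turns each count into the squared modulus of a planar Gaussian, and then deconvolves.

Fix a radial Schwartz probability density $\kappa$ on $\mathbb C$ whose Fourier transform $\hat\kappa$ is supported in the unit disc. An example is the normalized square of the Fourier transform of a smooth radial bump of radius $1/2$. For $A\ge1$, define the signed radial kernel $g_A$ by
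$$\hat g_A(\omega)=\hat\kappa(\omega/\sqrt A)\,e^{|\omega|^2/4}.$$

Put $m=n/2$ and keep the first $n_j\sim\mathrm{Poi}(m)$ samples from $P_j$. If some $n_j$ exceeds $n$, the estimator returns a fixed default value. Let $N_{ij}$ be the count of output $i$, and draw $Y_{ij}\sim\mathrm{Gamma}(N_{ij}+1,1)$ independently. For a positively homogeneous Lipschitz function $\phi$, set
$$\hat V_\phi=\frac1m\sum_{i=1}^S\int_{\mathbb C^k}\phi\Big(\big|\sqrt{Y_{i1}}+u_1\big|^2,\dots,\big|\sqrt{Y_{ik}}+u_k\big|^2\Big)\prod_jg_A(u_j)\,du. \tag{4}$$
Since $\int g_A=1$, the coordinates on which $\phi$ does not depend drop out. For an attack, the bias has order $\rho(A)$. The price is a factor $e^{CA}$ in the fluctuations for each coordinate used.

### 2.3 Estimating all privacy profiles

Each profile uses two coordinates, so $A$ can be of order $\ln S$.

**Theorem 1.** *If $\ln k\le\sqrt S$, then*
$$\inf_{\hat{\mathbf P}}\sup_{\mathbf P}\;\mathbb E\Big[\max_{j\ne l}\sup_{\varepsilon\ge0}\,e^{-\varepsilon}\big|d_\varepsilon(\hat P_j\|\hat P_l)-d_\varepsilon(P_j\|P_l)\big|^2\Big]\asymp\min\Big\{1,\frac{S}{n\ln S}\Big\}.$$

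Thus the rate of [LO19] holds for all $\varepsilon$ and all pairs at once, with the supremum inside the expectation. No relation between $n$ and $S$ is needed.

### 2.4 Estimating the value of one attack

A general attack uses all $k$ coordinates, which limits $A$ to order $(\ln S)/k$ in (4). No estimator avoids this limit.

**Theorem 2.** *For all $k,S,n$,*
$$R_1\asymp\rho\Big(1+\frac{\ln S}{k}\Big).$$

### 2.5 Estimating the mechanism

#### 2.5.1 Estimator

We fit (4) on a finite family of attacks, while staying close to the empirical mechanism. The second requirement lets the family be much smaller than a net of $\Phi_k$.

**Lemma 1.** *Let $k\ge3$, let $0<\tau\le1$, and let $1/\eta$ be a positive integer. There is a set $\mathcal N\subset\Phi_k$ with*
$$\ln(2|\mathcal N|)\le C^k\eta^{-1}\tau^{-(k-2)/2}$$
*and the following property. For each $\phi\in\Phi_k$ there is $\phi'\in\mathcal N$ such that, for all $\mathbf P,\mathbf Q\in\mathcal M_S^k$,*
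$$|V_\phi(\mathbf P)-V_\phi(\mathbf Q)|\le|V_{\phi'}(\mathbf P)-V_{\phi'}(\mathbf Q)|+4\eta\max_j\|P_j-Q_j\|_1+4\tau .$$

> **Algorithm 1** (for $k\ge3$; $C_1$ is a large universal constant)
>
> 1. If $L<C_1k$, return $\tilde{\mathbf P}$.
> 2. Set $A=L/(C_1k)$, $\eta=1/\lceil\sqrt A\rceil$ and $\tau=\rho(A)$. Take $\mathcal N$ from Lemma 1.
> 3. Return a minimizer over $\mathbf Q\in\mathcal M_S^k$ of
> $$J(\mathbf Q)=\max_{\phi\in\mathcal N}|V_\phi(\mathbf Q)-\hat V_\phi|+\eta\max_j\|Q_j-\tilde P_j\|_1 .$$

For $k=2$ we use the estimator of Theorem 1.

#### 2.5.2 Minimax upper and lower bounds

**Theorem 3.** *If $\ln k\le S$, then*
$$\rho\Big(1+\min\Big\{L,\frac{\ln S}{k}\Big\}\Big)\;\lesssim\;R\;\lesssim\;\rho\Big(1+\frac Lk\Big).$$

The two rates never differ by more than a factor $\sqrt k$. We have $L\ge\frac12\ln S$ when $n\le S^{1+2/k}$, and $L=0$ when $n^{k-2}\ge S^{k+2}$. This gives the following corollary, where (3) covers the finitely many $S<\ln k$ in part (a).

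**Corollary 4.**

*(a) For each fixed $k$ and all $S,n$, the risk $R$ has order $\rho(1+L)$.*

*(b) If $\ln k\le S$ and $n\le S^{1+2/k}$, then $R\asymp\rho(1+(\ln S)/k)$.*

*(c) If $\ln k\le S$, and either $k\ge\ln S$ or $n^{k-2}\ge S^{k+2}$, then $R\asymp\rho(1)$ and the plug-in estimator is minimax optimal.*

For example, with three databases the gain ends at $n=S^5$. Beyond that point, each attack separately can still be evaluated with the factor $\ln S$, by Theorem 2. No estimator achieves any gain in order for all of them together.

## 3 Proof

### 3.1 Auxiliary lemmas

#### 3.1.1 Lemmas on the deconvolution estimator

We use (4) only with $A\le1+\ln S$ and $\ln k\le\sqrt S$. All losses are at most one, so in the upper bounds we may assume
$$S\le nA. \tag{5}$$
Then $\sqrt S\lesssim n^{2/3}$, and the default value is returned with probability at most $ke^{-n/6}\lesssim1/n\lesssim\rho(A)^2$. We may therefore analyze (4) as if unlimited samples were available. The counts $N_{ij}\sim\mathrm{Poi}(mp_{ij})$ are then independent.

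Let $\xi$ have density $e^{-|z|^2}/\pi$ on $\mathbb C$, and let $Z$ have density $\kappa$. Subscripts denote independent copies.

**Lemma 2.** *The convolution of $g_A$ with the density of $\xi$ is the density of $Z/\sqrt A$. For a universal $C_0\ge1$, we have $\int(1+|u|)|g_A(u)|\,du\le e^{C_0A}$.*

*Proof.* The characteristic function of $\xi$ is $e^{-|\omega|^2/4}$, which gives the first claim. Since $\hat g_A$ is supported in $|\omega|\le\sqrt A$,
$$(1+|u|^2)^2|g_A(u)|\le\big\|(1-\nabla^2)^2\hat g_A\big\|_{L^1}\lesssim A^3e^{A/4}.$$
The second claim follows because $(1+|u|)(1+|u|^2)^{-2}$ is integrable on the plane. ∎

For $u\in\mathbb C^k$, put
$$x_{ij}=\big|\sqrt{mp_{ij}}+\xi_{ij}+u_j\big|^2,\qquad W_\phi(u)=\sum_i\phi(x_i).$$

**Lemma 3.** *Jointly in $\phi$, the variable $m\hat V_\phi$ has the law of $\int W_\phi(u)\prod_jg_A(u_j)\,du$. Its mean is given by*
$$m\,\mathbb E\hat V_\phi=\sum_i\mathbb E\,\phi\Big(\big(|\sqrt{mp_{ij}}+Z_j/\sqrt A|^2\big)_{j\le k}\Big). \tag{6}$$
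*For every $u$, every $r\ge1$ and every finite family of functions $\phi$,*
$$\Big\|\max_\phi|W_\phi(u)-\mathbb EW_\phi(u)|\Big\|_r\lesssim\Big\|\max_\phi\Big|\sum_{i,j}\partial_j\phi(x_i)\sqrt{x_{ij}}\,G_{ij}\Big|\Big\|_r, \tag{7}$$
*where the $G_{ij}$ are independent standard normals, independent of $x$.*

*Proof.* Both $Y_{ij}$ and $|\sqrt{mp_{ij}}+\xi_{ij}|^2$ have Laplace transform $(1+t)^{-1}\exp(-mp_{ij}t/(1+t))$. Since $g_A$ is radial, we may replace $\sqrt{Y_{ij}}$ in (4) by any complex number of the same modulus. This proves the first claim, and Lemma 2 then gives (6).

For (7) we use the Maurey–Pisier inequality [Pis86]. Let $\xi,\xi'$ be independent copies of a centered Gaussian vector with i.i.d. coordinates. For a locally Lipschitz map $F$ into a finite-dimensional space and a convex function $\Psi$, it states that
$$\mathbb E\,\Psi\big(F(\xi)-\mathbb EF(\xi)\big)\le\mathbb E\,\Psi\big(\tfrac\pi2DF(\xi)\xi'\big).$$
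Take $F=(W_\phi(u))_\phi$ and $\Psi=\|\cdot\|_\infty^r$. The gradient of $W_\phi$ in $\xi_{ij}$ is $2\partial_j\phi(x_i)\sqrt{x_{ij}}$ times a unit vector that does not depend on $\phi$. This gives (7). ∎

**Lemma 4.** *Under (5), every finite $\mathcal N\subset\Phi_k$ satisfies*
$$\mathbb E\max_{\phi\in\mathcal N}|\hat V_\phi-V_\phi(\mathbf P)|\lesssim\rho(A)\Big(1+e^{CAk}\sqrt{\ln(2|\mathcal N|)/S}\Big).$$

*Proof.* An attack has $|\partial_j\phi|\le w_j$. By (6) and $\sum_i\sqrt{p_{ij}}\le\sqrt S$, its bias is at most
$$\frac1m\sum_jw_j\sum_i\mathbb E\Big[\frac{2\sqrt{mp_{ij}}\,|Z|}{\sqrt A}+\frac{|Z|^2}{A}\Big]\lesssim\sqrt{\frac S{nA}}+\frac S{nA}\lesssim\rho(A).$$
Given $x$, each sum on the right of (7) is Gaussian with variance at most $\sum_{i,j}x_{ij}$. For $r=1$, the right side of (7) is therefore at most
$$C\sqrt{k(m+S)\ln(2|\mathcal N|)}\,\prod_j(1+|u_j|).$$
Integrate against $\prod_j|g_A(u_j)|$ and divide by $m$. By Lemma 2 and (5), the result is at most $C\rho(A)\,e^{C_0Ak}A\sqrt{k\ln(2|\mathcal N|)/S}$. ∎

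#### 3.1.2 Lemmas on convex functions

For $\gamma\ge1$, let $\phi_\gamma(x,y)=\gamma^{-1/2}[x-\gamma y]^+$. Let $\mathcal H$ consist of the functions $x\mapsto\phi_\gamma(x_j,x_l)$ with $\gamma\ge1$ and $j\ne l$. The loss in Theorem 1 is $\sup_{\phi\in\mathcal H}|V_\phi(\hat{\mathbf P})-V_\phi(\mathbf P)|^2$.

**Lemma 5.** *If $k=2$, then $\Delta(\mathbf P,\mathbf Q)\le\frac12\sup_{\phi\in\mathcal H}|V_\phi(\mathbf P)-V_\phi(\mathbf Q)|$.*

*Proof.* In (1) it suffices to consider finite $B$. List the optimal actions as $x/y$ increases from $0$ to $\infty$. This writes the attack as a linear function plus $\sum_t[a_tx-b_ty]^+$, where $a_t,b_t>0$, $\sum_ta_t\le w_1$ and $\sum_tb_t\le w_2$. Up to a linear function, the $t$-th term is $\sqrt{a_tb_t}$ times a member of $\mathcal H$. A linear function has the same value $V$ on all mechanisms. Finally, $\sum_t\sqrt{a_tb_t}\le1/2$. ∎

The next lemma is Bronshtein's bound [Bro76], with the dependence on dimension that we need.

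**Lemma 6.** *Let $d\ge1$ and $0<\tau\le1$. Consider the convex functions $f$ on $\mathbb R^d$ that are $1$-Lipschitz for $\|\cdot\|_1$ and have $|f(0)|\le1$. They can be split into at most $\exp((C/\tau)^{d/2})$ classes, so that two functions in a class differ by at most $\tau$ on the $\ell_1$ unit ball.*

*Proof.* Replace $f$ by $f(\cdot/\sqrt d)$. It is now $1$-Lipschitz in the Euclidean norm, and the set of interest is $D=\{\|x\|_1\le\sqrt d\}$. This set contains the Euclidean unit ball. Its volume $(2\sqrt d)^d/d!$ is at most $e^d$ times that of the ball, because the ball contains a cube of side $2/\sqrt d$.

The Moreau envelope $\bar f(z)=\min_x\{f(x)+|x-z|^2/2\}$ is convex, and its gradient is $1$-Lipschitz and bounded by one. For $x\in D$,
$$f(x)=\max_{z\in2D}\{\bar f(z)-|x-z|^2/2\},$$
with the maximum attained when $z-x$ is a subgradient of $f$ at $x$. So it suffices to control $\bar f$ on $2D$.

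Put $s=\sqrt{\tau/3}$, and take a maximal $s$-separated subset of $2D$ containing $0$. By comparing volumes, it has at most $(6e/s)^d$ points. At each point, record $\bar f$ rounded to a multiple of $s^2$, and its partial derivatives rounded to multiples of $s/\sqrt d$. By Taylor's formula, envelopes with the same records differ by at most $3s^2=\tau$ on $2D$.

Join two points if they are within distance $2s$. The resulting graph is connected, since $2D$ is. The record at one point leaves at most $(C\sqrt d)^d$ possibilities at a neighbor. There are at most $(C\sqrt d/s^2)^{d+1}$ possibilities at $0$. Counting along a spanning tree gives at most $\exp((C/s)^d)$ classes. ∎

#### 3.1.3 Lemmas on priors

**Lemma 7.** *There are universal $\alpha_0,c_1>0$ with the following property. For $0<\alpha\le\alpha_0$ there are random variables $X_+,X_-\ge0$ such that:*

*(i) $\mathbb EX_+=\mathbb EX_-\in[1,2]$ and $\mathbb E(X_\pm-1)^2\le C\alpha^2$;*

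*(ii) the numbers $\mu_\pm=\mathbb E|X_\pm-1|$ are at most one, and $\mu_+-\mu_-\ge c_1\alpha$;*

*(iii) for all $\lambda>0$, the mixtures $\mathrm{Poi}(\lambda X_+)$ and $\mathrm{Poi}(\lambda X_-)$ are within $Ce^{-1/(8\lambda\alpha^2)}$ in total variation.*

*Proof.* Let $f(z)=(\sin(z/3)/(z/3))^6$. It is the characteristic function of a continuous density supported in $[-2,2]$. Hence
$$f^*(t)=\sum_{l\in\mathbb Z}f(l)\cos(lt)$$
is nonnegative, vanishes near $t=\pi$, and has mean $f(0)=1$ over a period. Put $\Sigma=f^*(0)$.

Since $f^*(\pi)=0$, we can define integer variables by $\Pr(U_\pm=l)=f(l)(1\mp(-1)^l)/\Sigma$. They are symmetric and have finite fourth moments. Their second moments agree, because $(f^*)''(\pi)=0$. Set $X_\pm=(1+\alpha U_\pm)^2$. This gives (i).

The identity $|l|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos lt}{1-\cos t}\,dt$ gives
$$\mathbb E|U_+|-\mathbb E|U_-|=\frac{2}{\Sigma}\cdot\frac1{2\pi}\int_{-\pi}^\pi\frac{f^*(t+\pi)}{1-\cos t}\,dt\ge\frac1\Sigma .$$
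Since $\mu_\pm=2\alpha\,\mathbb E|U_\pm|+O(\alpha^2)$, (ii) follows.

For (iii), fix a set $E$ of nonnegative integers, and put
$$F(z)=e^{-\zeta^2}\sum_{a\in E}\frac{\zeta^{2a}}{a!},\qquad\zeta=\sqrt\lambda\,(1+\alpha z).$$
This function is entire, and $|F(z)|\le e^{|\zeta|^2-\operatorname{Re}\zeta^2}=e^{2\lambda\alpha^2(\operatorname{Im}z)^2}$. The two mixtures differ on $E$ by $(2/\Sigma)\,|\sum_l(-1)^lf(l)F(l)|$.

The last sum is the sum of the residues of $\pi fF/\sin\pi z$, so it can be written as an integral over the lines $\operatorname{Im}z=\pm y$. The vertical sides at half-integers contribute nothing in the limit, by the decay of $f$. For $y\ge1$, on these lines $|f(z)|\le3^6e^{2y}|z|^{-6}$ and $|\sin\pi z|\ge e^{\pi y}/3$. The sum is therefore at most $Ce^{2\lambda\alpha^2y^2-y}$ in modulus. Take $y=1/(4\lambda\alpha^2)$. If this is less than one, (iii) holds trivially. ∎

The next lemma is a method of fuzzy hypotheses in which the attack may depend on the hypothesis. Let $k\le\ln S$, $S/2\le S'\le S$ and $\alpha\le\alpha_0$. The setting is as follows.

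- A label $\beta$ takes finitely many values. Given $\beta$, the vectors $x_1,\dots,x_{S'}\in\mathbb R_+^k$ are independent.
- Each $\mathbb E[x_{ij}\mid\beta]$ is nonrandom and lies in $[1,10]$, and $\mathrm{Var}(x_{ij}\mid\beta)\le C\alpha^2$.
- For each value $b$ of $\beta$, the function $\psi_b$ is a maximum of finitely many linear forms. Their $j$-th coefficients are bounded in modulus by $a_j$, where $\sum_ja_j\le10$.
- With $\lambda=8n/S$, the counts $N_{ij}\sim\mathrm{Poi}(\lambda x_{ij})$ are independent given $x$. A second label $\beta'$ is drawn from the posterior of $\beta$ given $N$, using fresh randomness.

**Lemma 8.** *In this setting,*
$$\Gamma:=\frac1{S'}\sum_i\mathbb E\big[\psi_\beta(x_i)-\psi_{\beta'}(x_i)\big]\lesssim R+\frac{\alpha}{\sqrt S}+\frac kn .$$
*If only one $\psi_b$ is nonzero, then $R$ can be replaced by $R_1$.*

*Proof.* Let $\Lambda_j=\sum_ix_{ij}$ and $\bar\Lambda_j=\mathbb E\Lambda_j\in[S',10S']$. Define a random mechanism by $p_{ij}=x_{ij}/\Lambda_j$, with $P_j$ arbitrary on $[S']$ if $\Lambda_j=0$. Put
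$$T_b=\frac1{S'}\sum_i\psi_b(\bar\Lambda_1p_{i1},\dots,\bar\Lambda_kp_{ik}).$$
Then
$$\mathbb E\max_b\Big|T_b-\frac1{S'}\sum_i\psi_b(x_i)\Big|\le\frac1{S'}\sum_ja_j\,\mathbb E|\Lambda_j-\bar\Lambda_j|\lesssim\frac\alpha{\sqrt S}. \tag{8}$$
Adding $10\sum_ja_jp_{ij}$ to the $i$-th term of $T_b$ puts its coefficients in $[0,20a_j]$. So $T_b$ equals $200\,V_{\phi_b}(\mathbf P)$ minus a known constant, for some attack $\phi_b$.

The total count for database $j$ has mean between $4n$ and $80n$, and variance at most $C(n+n^2\alpha^2/S)$. By Chebyshev's inequality, all $k$ totals are at least $n$ except with probability $C(k/n+k\alpha^2/S)$. On that event, order the counted outputs at random and keep the first $n$ for each database. Given $x$ and the totals, these are independent samples from the $P_j$.

Apply a near-minimax estimator to these samples, and return zero off the event. By (1), this gives estimates $\hat T_b$, computed from $N$ and independent randomness, with
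$$\mathbb E\max_b|\hat T_b-T_b|\lesssim R+\frac kn+\frac{k\alpha^2}S .$$
If only one $\psi_b$ is nonzero, only one attack has to be evaluated, and $R_1$ replaces $R$.

The pairs $(N,\beta)$ and $(N,\beta')$ have the same law, so $\mathbb E\hat T_\beta=\mathbb E\hat T_{\beta'}$. Hence $\mathbb E[T_\beta-T_{\beta'}]\le2\,\mathbb E\max_b|\hat T_b-T_b|$. Combine this with (8) and $k\alpha^2/S\lesssim\alpha/\sqrt S$. ∎

We bound $\Gamma$ from below one sign at a time. Let $\sigma$ be a coordinate of $\beta$ that is uniform on $\{\pm1\}$, and let $\sigma'$ be the same coordinate of $\beta'$. Write $\mathbb E_\pm$ for expectation given $\sigma=\pm1$. Let $\nu$ be the total variation distance between the two conditional laws of $N$, so that $\mathbb E\,|\mathbb E[\sigma\mid N]|=\nu$. For any function $H$ of $x$, Cauchy–Schwarz gives
$$\begin{aligned}\mathbb E\big[H(\mathbf 1_{\sigma=1}-\mathbf 1_{\sigma'=1})\big]&=\tfrac12\mathbb E[H\sigma]-\tfrac12\mathbb E\big[H\,\mathbb E[\sigma\mid N]\big]\\&\ge\tfrac14(\mathbb E_+H-\mathbb E_-H)-\tfrac12\|H\|_2\sqrt\nu .\end{aligned} \tag{9}$$

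### 3.2 Proof of the upper bound in Theorem 1

Take $A=\max\{1,(\ln S)/(16C_0)\}$. Let $\hat{\mathbf P}$ minimize $\sup_{\phi\in\mathcal H}|V_\phi(\mathbf Q)-\hat V_\phi|$ over $\mathbf Q\in\mathcal M_S^k$. By the triangle inequality, it suffices to show that
$$\Big\|\sup_{\phi\in\mathcal H}|\hat V_\phi-V_\phi(\mathbf P)|\Big\|_2\lesssim\rho(A).$$

**Bias.** For $s,t\ge0$, the derivative of $\phi_\gamma(s^2,t^2)$ in $t$ has modulus $2\sqrt\gamma\,t\,\mathbf 1\{\gamma t^2<s^2\}\le2s$. Therefore
$$|\phi_\gamma(s'^2,t'^2)-\phi_\gamma(s^2,t^2)|\le|s'^2-s^2|+2s|t'-t| .$$
In (6), each square root moves by at most $|Z_j|/\sqrt A$. As in Lemma 4, the bias is $O(\rho(A))$, uniformly in $\gamma$.

**Fluctuations.** Fix a pair, say $(1,2)$, and put $r=2+2\ln k\lesssim\sqrt S$. For $\phi_\gamma$, the Gaussian sum in (7) is
$$\sum_{i:\;\gamma x_{i2}<x_{i1}}\sqrt{x_{i1}}\Big(\gamma^{-1/2}G_{i1}-\sqrt{\gamma x_{i2}/x_{i1}}\;G_{i2}\Big).$$
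Condition on $x$, and sort the outputs by increasing $x_{i2}/x_{i1}$. The sum runs over an initial segment. On that segment, the multipliers $\sqrt{\gamma x_{i2}/x_{i1}}$ increase and lie in $[0,1]$. By Abel summation, for every $\gamma$ the modulus of the sum is at most
$$\max_t\Big|\sum_{i\le t}\sqrt{x_{i1}}\,G_{i1}\Big|+2\max_t\Big|\sum_{i\le t}\sqrt{x_{i1}}\,G_{i2}\Big| .$$
By Doob's inequality and Gaussian moment bounds, the $L^r$ norm of this expression is at most
$$C\sqrt r\,\Big\|\Big(\sum_ix_{i1}\Big)^{1/2}\Big\|_r\lesssim\sqrt r\,\big(\sqrt m+\sqrt S\,|u_1|+\sqrt{S+r}\big).$$

By continuity in $\gamma$ and monotone convergence, (7) extends to all $\gamma\ge1$. Integrating over $u_1,u_2$ with Minkowski's inequality, and using (5), gives
$$\Big\|\sup_\gamma|\hat V_{\phi_\gamma}-\mathbb E\hat V_{\phi_\gamma}|\Big\|_r\lesssim e^{2C_0A}S^{1/4}\frac{\sqrt{m+S}}{m}\lesssim S^{3/8}\sqrt{\frac An}\lesssim\rho(A).$$
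The maximum over all pairs costs a factor of at most $k^{2/r}\le e$ in the $L^r$ norm. ∎

### 3.3 Proof of the upper bounds in Theorems 2 and 3

For Theorem 2, use (3) if $\ln S<C_1k$. Otherwise take $A=(\ln S)/(C_1k)$ and clip $\hat V_\phi$ to $[0,1]$. For large $C_1$, Lemma 4 with $|\mathcal N|=1$ gives error $O(\rho(A))$.

For Theorem 3, the case $k=2$ follows from Section 3.2 and Lemma 5, since then $L=\ln S$. The case $L<C_1k$ follows from (3).

In the remaining case $L>0$, so (2) gives $\max\{1,n/S\}^{(k-2)/4}=Se^{-L}$. With the parameters of Algorithm 1, we have $\tau^{-(k-2)/2}\le A^{k/4}Se^{-L}$. Lemma 1 then gives
$$\ln(2|\mathcal N|)\le e^{CAk}Se^{-L}=Se^{(C-C_1)Ak},$$
where $C$ does not depend on $C_1$. For large $C_1$, Lemma 4 and (3) give $\mathbb EJ(\mathbf P)\lesssim\rho(A)$.

Since $J(\hat{\mathbf P})\le J(\mathbf P)$, both $\max_{\phi'\in\mathcal N}|V_{\phi'}(\hat{\mathbf P})-V_{\phi'}(\mathbf P)|$ and $\eta\max_j\|\hat P_j-P_j\|_1$ are at most $2J(\mathbf P)$. By (1) and Lemma 1,
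$$\mathbb E\,\Delta(\hat{\mathbf P},\mathbf P)\le10\,\mathbb EJ(\mathbf P)+4\tau\lesssim\rho(A)\asymp\rho(1+L/k).\qquad∎$$

#### 3.3.1 Proof of Lemma 1

**Rounding the prior.** Given an attack $(w,B)$, set $\bar w_j=(\lfloor kw_j\rfloor+1)/k$. Then $w_j\le\bar w_j$ and $\sum_j\bar w_j\le2$. There are at most $\binom{2k}{k}\le4^k$ possible vectors $\bar w$.

Let $D\subset[0,1]^k$ be the convex hull of $0$ and the points $(w_jv_j/\bar w_j)_j$ with $v\in B$. Let $h(x)=\max_{v\in D}\langle v,x\rangle$. For $x\ge0$,
$$\phi(x)=h(\bar w_1x_1,\dots,\bar w_kx_k).$$

**Slicing.** For $j\in[k]$ and $t\in\{0,\eta,2\eta,\dots,1\}$, consider the slice $D\cap\{v_j=t\}$. Let $h_0$ be the support function of the union of the slices. This union contains $0$. We claim that $h-h_0$ is $\eta$-Lipschitz for $\|\cdot\|_1$.

At almost every $x$, both functions are differentiable. Then $v=\nabla h(x)$ is the unique maximizer of $\langle\cdot,x\rangle$ on $D$, and $v^0=\nabla h_0(x)$ is the maximizer on the union of the slices. Suppose that $|v_j-v^0_j|>\eta$ for some $j$. The open segment from $v^0$ to $v$ then meets a slice. But every point of this segment has a strictly larger inner product with $x$ than $v^0$ does, which is a contradiction. So $\|\nabla h-\nabla h_0\|_\infty\le\eta$ almost everywhere, and the claim follows.

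**Counting.** A nonempty slice has support function $tx_j+h_{j,t}(x_{-j})$, where $h_{j,t}$ is the support function of a subset of $[0,1]^{k-1}$. The function
$$y\mapsto h_{j,t}\Big(y,\,1-\sum_ly_l\Big),\qquad y\in\mathbb R^{k-2},$$
satisfies the assumptions of Lemma 6. By homogeneity, two such functions in the same class give support functions that differ by at most $\tau\|x\|_1$ at every $x\ge0$.

Call two attacks equivalent if they have the same $\bar w$, their nonempty slices have the same indices $(j,t)$, and corresponding slices are in the same class. Let $\mathcal N$ contain one attack from each equivalence class. There are $k(1+1/\eta)$ slices, so $\mathcal N$ has the stated size.

Let $\phi'\in\mathcal N$ be equivalent to $\phi$, with support functions $h'$ and $h_0'$. Write
$$h-h'=(h-h_0)+(h_0-h_0')+(h_0'-h').$$
The outer terms are $\eta$-Lipschitz, and the middle term is at most $\tau\|x\|_1$ in modulus. So for $x,y\ge0$,
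$$|(\phi-\phi')(x)-(\phi-\phi')(y)|\le\sum_j\bar w_j\big(2\eta|x_j-y_j|+\tau(x_j+y_j)\big).$$
Take $x=(P_j(i))_j$ and $y=(Q_j(i))_j$, and sum over $i$. ∎

### 3.4 Proof of the lower bounds

We use two constructions. Here $S_0$ and $k_0$ are large universal constants.

**Lemma 9.** *If $S\ge S_0$ and $2\le k\le\ln S$, then $R\gtrsim\rho(1+L)$. For $k=2$, the same bound holds for $R_1$.*

**Lemma 10.** *If $S\ge S_0$ and $k_0\le k\le\ln S$, then $R_1\gtrsim\rho(1+(\ln S)/k)$.*

These lemmas imply all three lower bounds. For Theorem 2, note that $R_1$ is nondecreasing in $k$, because extra databases can be held fixed and given prior weight zero. There are four cases.

- If $S<S_0$, take $P_1=(1-t,t)$, $P_2=(1,0)$ and $\phi=\max\{x_1,x_2\}/2$. Then $V_\phi=(1+t)/2$. The standard bound for a Bernoulli mean gives $R_1\gtrsim n^{-1/2}\gtrsim\rho(1)$.
- If $S\ge S_0$ and $k<k_0$, use Lemma 9 with two databases, for which $L=\ln S$.
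- If $S\ge S_0$ and $k_0\le k\le\ln S$, use Lemma 10.
- If $S\ge S_0$ and $k>\ln S$, use Lemma 10 with $\lfloor\ln S\rfloor$ databases. This gives $R_1\gtrsim\rho(1)$.

The lower bound of Theorem 3 follows from $R\ge R_1$ and Lemma 9. That of Theorem 1 follows from Theorem 3 with $k=2$, Lemma 5 and Jensen's inequality.

In the proof of each lemma, let $A\le1+\ln S$ be the claimed factor. If $n<S/A$, we may increase $n$ to $\lceil S/A\rceil\le S$. This does not increase the risk, leaves $A$ unchanged, and keeps $\rho(A)\ge1/\sqrt2$. So assume $n\ge S/A$, and put $\alpha=c_0\rho(A)$ for a small constant $c_0\le\alpha_0$. Then
$$\lambda\alpha^2=\frac{8c_0^2}{A},\qquad\frac kn\le\frac{(1+\ln S)^2}{c_0S}\,\alpha . \tag{10}$$
Once $c_0$ is fixed and $S_0$ is large, the error terms in Lemma 8 are an arbitrarily small multiple of $\alpha$. It remains to construct priors with $\Gamma\gtrsim\alpha$.

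#### 3.4.1 Proof of Lemma 9

We place clusters of outputs on a paraboloid. Tangent planes then let one attack put a kink through any chosen set of clusters.

**Construction.** Let $d=k-2$ and $M=\lceil Se^{-L}\rceil$. By (2),
$$Se^{-L}=\min\big\{S,\ \max\{1,n/S\}^{d/4}\big\}.$$
Let $C_2$ be a large constant, and assume $2\pi eC_2c_0\le1$. If $d\ge1$, a Euclidean ball of radius $\sqrt{dC_2\alpha}$ has volume at most
$$(2\pi eC_2\alpha)^{d/2}\le\min\{1,S/n\}^{d/4}.$$
A maximal packing of the cube therefore contains points $y_1,\dots,y_M\in[1,2]^d$ with
$$|y_a-y_{a'}|^2/d\ge C_2\alpha\qquad(a\ne a').$$

Define the heights $q_a=1+|y_a|^2/d$ and the tangent planes
$$\ell_a(y)=1+\big(2\langle y,y_a\rangle-|y_a|^2\big)/d .$$
Then $\ell_{a'}(y_a)=q_a-|y_a-y_{a'}|^2/d$. If $d=0$, then $M=1$, there is no variable $y$, and we set $q_1=\ell_1=1$. In all cases $1\le q_a\le5$.

Form $M$ clusters, each of $\lfloor S/M\rfloor\le e^L$ outputs. This uses $S'\ge S/2$ outputs. Let $\beta$ be uniform on $\{\pm1\}^M$. For $i$ in cluster $a$, put
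$$x_i=(q_aX_i,\;y_a,\;1),$$
where the $X_i$ are conditionally independent and distributed as $X_{\beta_a}$ from Lemma 7. Define
$$\psi_b(z,y,1)=\max\Big\{0,\ \max_{a:\,b_a=1}\big(\ell_a(y)-z\big)\Big\}.$$
Extend it to $\mathbb R^k$ by multiplying the constant terms by the last coordinate. The coefficients are bounded by $1$ for $z$, by $4/d$ for each coordinate of $y$, and by $3$ for the last coordinate. Hence Lemma 8 applies. If $k=2$, only one $\psi_b$ is nonzero.

**Separation condition.** For $i$ in cluster $a$, let $H_i=q_a[1-X_i]^+$. At $y_a$, every other tangent plane lies at least $C_2\alpha$ below $q_a$. So for every $b$,
$$0\le\psi_b(x_i)-\mathbf 1_{b_a=1}H_i\le[H_i-C_2\alpha]^+\le\frac{H_i^2}{C_2\alpha}.$$
By Lemma 7, $\|H_i\|_2\le C\alpha$. Since $X_+$ and $X_-$ have the same mean,
$$\mathbb E_+H_i-\mathbb E_-H_i=q_a(\mu_+-\mu_-)/2\ge c_1\alpha/2 .$$

**Total variation condition.** The sign $\beta_a$ affects only the counts $N_{i1}$ in cluster $a$. Apply Lemma 7(iii) with intensity $\lambda q_a$, and use (10) with $A=1+L$. The two conditional laws of $N$ are within
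$$\nu\le Ce^L\exp\Big(-\frac{1+L}{320c_0^2}\Big).$$
This tends to zero with $c_0$, uniformly in $L$.

Applying (9) to each $H_i$ now gives
$$\Gamma\ge\alpha\Big(\frac{c_1}{8}-C\sqrt\nu-\frac{C}{C_2}\Big).$$
Choosing $C_2$ large and then $c_0$ small yields $\Gamma\ge c_1\alpha/16$. ∎

#### 3.4.2 Proof of Lemma 10

We hide a codeword in the probabilities of each output. An attack can detect the code, but it affects the counts only through many databases at once.

**Construction.** Let $d=k-1$. Fix a small constant $\theta>0$. Then fix $\theta'\in(0,\theta)$ whose binary entropy $h_2(\theta')$ is less than $\theta$. Take $k_0$ so large that $\theta'd\ge1$.

There is a linear code $\mathcal C\subset\{0,1\}^d$, of size at most $2^{\lceil\theta d\rceil}$, whose dual has no nonzero word of weight at most $\theta'd$. This is the Gilbert–Varshamov argument: the row space of a random $\lceil\theta d\rceil\times d$ binary matrix fails with probability at most $2^{(h_2(\theta')-\theta)d}<1$. In particular, each coordinate of a uniform codeword is a uniform bit.

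Let $\beta$ be a uniform sign, and let $S'=S$. Independently for each output $i$, draw a word $c^i$. It is uniform on $\mathcal C$ if $\beta=1$, and uniform on $\{0,1\}^d$ if $\beta=-1$. For $j\le d$, draw $x_{ij}$ independently, distributed as $X_+$ if $c^i_j=1$ and as $X_-$ otherwise. Set $x_{ik}=1$. With $\mu=(\mu_++\mu_-)/2$, define
$$\psi_{1}(x)=\max_{c\in\mathcal C}\frac1d\sum_{j\le d}c_j\big(|x_j-x_k|-\mu x_k\big),\qquad\psi_{-1}=0 .$$
Lemma 8 applies, with $R_1$.

**Separation condition.** Let $H=\psi_1(x_i)$. Since $0\le H\le d^{-1}\sum_{j\le d}|x_{ij}-1|$, we have $\|H\|_2\le C\alpha$. If $\beta=1$, the choice $c=c^i$ gives
$$\mathbb E_+H\ge(\mu_+-\mu)/2\ge c_1\alpha/4 .$$
If $\beta=-1$, the variables $|x_{ij}-1|-\mu$ are independent and centered, with variance at most $C\alpha^2$. Symmetrization and the maximal inequality for Rademacher sums give
$$\mathbb E_-H\le C\alpha\sqrt{\ln|\mathcal C|/d}\le C\alpha\sqrt\theta .$$
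We fix $\theta$ so that this is at most $c_1\alpha/8$.

**Total variation condition.** Let $\pi_\pm$ be the laws of $\mathrm{Poi}(\lambda X_\pm)$. Put $\bar\pi=(\pi_-+\pi_+)/2$ and $\delta=(\pi_--\pi_+)/2$. By Lemma 7 and (10),
$$\|\delta\|_1\le Ce^{-A/(64c_0^2)}.$$
Given the word $c$, the first $d$ counts of an output have law $\bigotimes_j(\bar\pi+(-1)^{c_j}\delta)$. Averaging over $\{0,1\}^d$ gives $\bar\pi^{\otimes d}$. Averaging over $\mathcal C$ gives
$$\sum_{z\in\mathcal C^\perp}\ \bigotimes_{j\le d}\big(z_j\delta+(1-z_j)\bar\pi\big).$$
The term $z=0$ is $\bar\pi^{\otimes d}$. Every other term has norm at most $\|\delta\|_1^{\theta'd}$. Summing over the $S$ outputs gives
$$\nu\le S\,2^d\,\|\delta\|_1^{\theta'd}.$$
Here $A=1+(\ln S)/k$, so $Ad\ge d+\frac12\ln S$. A small enough $c_0$ therefore gives $\nu\le1/S$. By (9), for large $S_0$,
$$\Gamma\ge\frac{c_1\alpha}{32}-\frac{C\alpha}{\sqrt S}\ge\frac{c_1\alpha}{64}.\qquad∎$$

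## 4 Conclusion

The logarithmic gain found in [LO19] for one privacy parameter extends to the whole mechanism up to post-processing, with two limits. It is divided by the number of databases that an attack may involve. For three or more databases, it also ends at $n=S^{(k+2)/(k-2)}$ if all attacks must be evaluated together. Privacy profiles are subject to neither limit in the range of Theorem 1.

Some questions remain open.

- When $k$ grows and $S^{1+2/k}<n<S^{1+4/(k-2)}$, the two bounds in Theorem 3 can differ by a factor of up to $\sqrt k$. We do not know the exact dependence on $k$ in this window.
- Algorithm 1 is not computationally efficient.
- Rényi and concentrated DP are not continuous in Le Cam distance, so they are outside the scope of these results.
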